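\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Maximal Functions for Families of Plane Curves, by Counting Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Zahl's sharp $L^p$ bound for Kakeya-type maximal functions associated to cinematic families of plane curves, and of the discretized estimate behind it. Wolff's circular maximal theorem is a special case. The proof counts walks in a graph whose edges record intersections between curves. Its tools are Taylor's theorem, H\"older's inequality, and pigeonholing.
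\end{abstract}

\section{Introduction}
This paper concerns maximal averages over thin neighborhoods of plane curves. There are two classical examples. The Kakeya maximal function assigns to each direction the largest average of a function over the $\delta$ neighborhood of a unit segment with that direction. Wolff's maximal function assigns to each $r\in[1,2]$ the largest average over the $\delta$ neighborhood of a circle of radius $r$. C\'ordoba \cite{Cordoba} and Wolff \cite{Wolff} showed that these operators have norm $O_\eps(\delta^{-\eps})$ on $L^2$ and $L^3$, respectively. Zahl \cite{Zahl} extended both results to families of curves with any number of parameters. We give a simpler proof of his theorem.

\subsection{The Setup}
We use the framework of \cite{Zahl}. Let $m>s\geq 1$ be integers, let $\mathcal{C}$ be an $m$-dimensional manifold, and let $I$ be an interval. A smooth function $h\colon\mathcal{C}\times I\to\RR$ \emph{parameterizes an $m$-dimensional family of cinematic curves} if the map
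\[
u\mapsto\big(h(u;t),\ \partial_th(u;t),\ldots,\partial_t^{m-1}h(u;t)\big)
\]
is a local diffeomorphism for every $t\in I$. Let $\mathcal{J}_t(u)\in\RR^{s+1}$ consist of the first $s+1$ entries of this vector. The level sets of $\mathcal{J}_t$ have dimension $m-s-1$. A smooth submersion $\Phi\colon\mathcal{C}\to\RR^{m-s}$ is \emph{transverse to $h$} if its restriction to each level set of each $\mathcal{J}_t$ has injective derivative.

\begin{defn}\label{defMax}
Take $h$ and $\Phi$ as above, a compact set $\mathcal{C}_0\subset\mathcal{C}$, and a compact interval $I_0\subset I$. Write $\gamma_u^\delta$ for the $\delta$ neighborhood of the graph of $h(u;\cdot)$ over $I_0$. The associated \emph{$s$-parameter maximal function} is
\[
M_\delta\phi(v)=\frac1\delta\sup_{u\in\mathcal{C}_0,\ \Phi(u)=v}\Big|\int_{\gamma_u^\delta}\phi\Big|,\qquad v\in\Phi(\mathcal{C}_0),
\]
extended by zero to the rest of $\RR^{m-s}$.
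\end{defn}

In local coordinates, the Kakeya and Wolff maximal functions have this form, with $(m,s)=(2,1)$ and $(3,2)$.

\subsection{Kakeya-type maximal functions}
The following is the main theorem of \cite{Zahl}, where it is Theorem 1.5.

\begin{thm}[Zahl]\label{thmMax}
Let $M_\delta$ be as in Definition \ref{defMax}, and let $\eps>0$. If $\delta>0$ is small enough, then
\begin{equation}\label{maxBd}
\Vert M_\delta\phi\Vert_p\leq\delta^{-\eps}\Vert\phi\Vert_p\qquad\text{for all }p\geq s+1.
\end{equation}
\end{thm}

The range of $p$ cannot be enlarged \cite{Zahl}. For $(m,s)=(3,2)$, Wolff \cite{Wolff} treated circles using cell decompositions from computational geometry, and Zahl \cite{Zahl12} treated more general curves using polynomial partitioning. Pramanik, Yang, and Zahl \cite{PYZ} reached $C^2$ curves by means of a lens counting theorem of Marcus and Tardos. For general $s$, the only earlier proof we know is that of \cite{Zahl}; the recent paper \cite{Nikodym} takes the theorem from there. That proof combines polynomial partitioning in jet space, a decomposition of semi-algebraic sets into Lipschitz graphs, Gronwall's inequality, random sampling, and an induction on the order of tangency. None of these appears below.

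\subsection{An $L^p$ estimate for shaded curves}
As in \cite{Zahl}, Theorem \ref{thmMax} comes from an estimate for finite sets of curves. Let $I$ be a compact interval of positive length. A family $\mathcal{F}\subset C^\infty(I)$ is \emph{uniformly smooth} if it is bounded in $C^l(I)$ for every $l$. It \emph{forbids $k$--th order tangency} if for some $c>0$,
\begin{equation}\label{forbid}
\sum_{l=0}^k|f^{(l)}(t)-g^{(l)}(t)|\geq c\Vert f-g\Vert_{C^k(I)}\qquad\text{for all }f,g\in\mathcal{F},\ t\in I.
\end{equation}
We write $f^\delta$ for the $\delta$ neighborhood of the graph of $f$, and $\mathcal{E}_\delta$ for the $\delta$-covering number.

\begin{thm}[Zahl]\label{thmCurves}
Let $k\geq1$, and suppose that $\mathcal{F}\subset C^\infty(I)$ is uniformly smooth and forbids $k$--th order tangency. Let $0\leq\alpha\leq1$, $\beta\geq0$, and $\eps>0$. There are $\eta,\delta_0>0$ with the following property. Let $0<\delta\leq\delta_0$, and suppose that $F\subset\mathcal{F}$ and the measurable sets $Y(f)\subset f^\delta$, $f\in F$, satisfy
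\begin{equation}\label{nonconc}
\#(F\cap B)\leq\delta^{-\eta}(r/\delta)^\beta,\qquad \mathcal{E}_\delta(Y(f)\cap D)\leq\delta^{-\eta}(r/\delta)^\alpha
\end{equation}
for all balls $B\subset C^k(I)$ and discs $D\subset\RR^2$ of radius $r\geq\delta$. Then, with $\theta=\max(\beta-\alpha,0)$,
\begin{equation}\label{curvesBd}
\Big\Vert\sum_{f\in F}\chi_{Y(f)}\Big\Vert_{\frac{k+1}{k}}\leq\delta^{-\eps}\big(\delta^{2-\alpha-\theta/k}\,\#F\big)^{\frac{k}{k+1}}.
\end{equation}
The numbers $\eta,\delta_0$ depend on $\mathcal{F}$ only through $I$, $c$, and bounds for finitely many derivatives.
\end{thm}

Taking $\alpha=\beta=1$ and $Y(f)=f^\delta$ gives \cite[Theorem 1.11]{Zahl}. The general case is \cite[Theorem 1.11$'$]{Zahl}, from which that paper derives its results on restricted projections and Furstenberg sets. (There the condition on $F$ is phrased with covering numbers. The two versions agree for $\delta$-separated $F$, and some such convention is needed to exclude many near-copies of one curve.)

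\subsection{Main ideas, and a sketch of the proof}
Consider first a model problem. Suppose that $F$ is the vertex set of a bipartite graph in which each edge has a time $t$, and joins a left vertex $f$ to a right vertex $g$ with $g(x)-f(x)=(x-t)^k$. Suppose that every vertex has edges at $b$ different times. A walk of length $k$ from $f$ ends at
\[
f(x)\pm\big((x-t_1)^k-(x-t_2)^k+\cdots\pm(x-t_k)^k\big).
\]
When the times are distinct, the endpoint essentially determines them. Hence $\#F\gtrsim b^k$. This is the source of the exponent in \eqref{curvesBd}.

In reality, the Taylor coefficients of $g-f$ vary from one intersection to the next. We can afford to fix them up to relative error $1/K$, where $K$ is a small power of $1/\delta$. The endpoint of a walk then reveals its times only to accuracy about $1/K$. However, this one act of pigeonholing makes the model valid at almost every scale: on an interval of length $r$, each difference $g-f$ is close to the same multiple of $(x-t)^j$, where $j\leq k$ depends only on $r$. Moreover, a walk of even length whose times lie in an interval of length $r/K$ is invisible at scale $r$, because its terms cancel in pairs. The counts obtained at different scales therefore multiply.

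There is one obstacle. If the times at left vertices and at right vertices branch at different scales, then walks need not spread out. We prevent this by making all the sets $Y(f)$ branch alike \emph{before} we form the graph.

Several ingredients are borrowed. Counting alternating sums of points on the moment curve is Christ's method of refinements \cite{Christ}, and Lemma \ref{lemSteinig} is a quantitative form of an injectivity argument going back to Steinig \cite{Steinig}. Paying once to freeze a parameter, and then using a model inequality at every scale, is the strategy of Guth's short proof \cite{Guth} of the Bennett--Carbery--Tao multilinear Kakeya inequality \cite{BCT}. Lemma \ref{lemUniform} is a standard uniformization; see \cite{Bourgain,CPZ,DG} for variants. The slicing and duality arguments in Section \ref{secMax} follow \cite[Section 6]{Zahl}. We include proofs of all of these facts in the form we need.

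\subsection{Paper organization}
Section \ref{secWalks} counts walks in a given graph, and Section \ref{secGraph} constructs the graph. Sections \ref{secCurves} and \ref{secMax} deduce Theorems \ref{thmCurves} and \ref{thmMax}, respectively.

\subsection{Notation}\label{secNotation}
In Sections \ref{secWalks} and \ref{secGraph}, $\mathcal{F}$ is a family as in Theorem \ref{thmCurves} with domain $[0,1]$, and $F\subset\mathcal{F}$ is finite. We fix an integer $N\geq2$, to be chosen in terms of $k$ and $\eps$. For an integer $L\geq 2$ we set
\[
n=N^2,\qquad K=L^N,\qquad \delta=L^{-n}=K^{-N},\qquad \TT=\delta\ZZ\cap[0,1).
\]
For $0\leq i\leq n$, let $\DD_i$ be the partition of $[0,1)$ into half-open intervals of length $r_i=L^{-i}$, and let $I_i(t)\in\DD_i$ be the interval containing $t$. The \emph{children} of an interval in $\DD_i$ are its $L$ subintervals in $\DD_{i+1}$. Unless a range is indicated, $\prod_i$ runs over $0\leq i<n$.

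The constants implicit in $\lesssim$ and $O(\cdot)$ may depend on $k,\beta,N,c$, the original domain of $\mathcal F$, and $\sup_{f\in\mathcal{F}}\Vert f\Vert_{C^{k+N}}$, but never on $L$. We write $A\lessapprox B$ if $A\lesssim K^CB$ with $C$ \emph{depending only on $k$}. In particular, $(\log1/\delta)^{O(1)}\lessapprox1$.

\section{Curves and walks}\label{secWalks}
In this section we show that a richly branching graph of intersections forces many curves into a small ball. We start with the relevant definitions.

\begin{defn}\label{defGraph}
Let $a=(a_0,\ldots,a_k)\in\RR^{k+1}$ with $a_0=\delta$. An \emph{intersection graph of type $a$} is a non-empty set $E\subset F\times F\times\TT$ such that every $(f,g,t)\in E$ satisfies
\begin{equation}\label{type}
|g(t)-f(t)|\leq\delta,\qquad\Big|\frac{(g-f)^{(l)}(t)}{l!}-a_l\Big|\leq\frac{|a_l|}{K}+\delta\quad(1\leq l\leq k).
\end{equation}
\end{defn}

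We view $E$ as a bipartite multigraph whose vertices form a left and a right copy of $F$. The triple $(f,g,t)$ is an edge with \emph{time} $t$, which joins $f$ on the left to $g$ on the right. We allow $f=g$. Walks may repeat vertices and edges.

\begin{defn}
An interval is \emph{active} at a vertex if it contains the time of an edge at that vertex. For $0\leq i<n$, the \emph{branching number} $b_i\in[1,L]$ is the largest integer with this property: whenever $I\in\DD_i$ is active at a vertex, at least $b_i$ of its children are active at that vertex. The \emph{multiplicity} $\nu$ is the smallest positive number of edges that have a given vertex and a given time.
\end{defn}

For $0\leq i\leq n$, put
\[
\rho_i=\max_{0\leq l\leq k}|a_l|r_i^l,
\]
and let $j_i$ be the largest $l$ attaining the maximum. Passing to a smaller scale favors lower powers, so $k\geq j_0\geq j_1\geq\cdots\geq j_n\geq 0$. By \eqref{type} we have $|a_l|\lesssim1$, so $\delta\leq\rho_0\lesssim1$ and $\rho_n\lesssim\delta$. Since $\rho_i\leq L^{j_i}\rho_{i+1}$, it follows that
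\begin{equation}\label{rhoBd}
\rho_0/\delta\lesssim\prod_iL^{j_i}.
\end{equation}

\begin{prop}\label{propWalks}
Let $E$ be an intersection graph of type $a$. Then there is a ball $B\subset C^k$ of radius $O(\rho_0)$ with
\[
\#(F\cap B)\gtrapprox\nu\prod_ib_i^{j_i}.
\]
\end{prop}

\subsection{Two calculus lemmas}
Call an index $0\leq i<n$ \emph{good} if $2N\leq i\leq n-N$ and $|a_l|r_i^l\leq\rho_i/K$ for every $l\neq j_i$. The ratio of two non-zero terms $|a_l|r_i^l$ and $|a_{l'}|r_i^{l'}$ with $l<l'$ grows by a factor of at least $L$ when $i$ increases by one. It therefore lies in $(1/K,K)$ for at most $2N$ values of $i$. Summing over the pairs $l<l'$, we see that
\begin{equation}\label{fewBad}
\text{at most $(k^2+k+3)N$ indices are not good.}
\end{equation}
The first lemma says that the model problem is accurate at good scales.

\begin{lem}\label{lemTaylor}
Let $(f,g,t)\in E$. Then $\Vert g-f\Vert_{C^k}\lesssim\rho_0$. If $i$ is good and $j=j_i\geq1$, then
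\begin{equation}\label{model}
g(x)-f(x)=a_j(x-t)^j+O(\rho_i/K),\qquad x\in I_i(t).
\end{equation}
\end{lem}
\begin{proof}
Let $c_l=(g-f)^{(l)}(t)/l!$. By \eqref{type}, $|c_l|\leq2|a_l|+\delta$ for $0\leq l\leq k$, so the first claim follows from \eqref{forbid}. We next show that
\begin{equation}\label{nextDeriv}
\Vert(g-f)^{(k+1)}\Vert_\infty\lesssim K\rho_0.
\end{equation}
Given $x\in[0,1]$, let $P$ be the Taylor polynomial of $(g-f)^{(k)}$ at $x$ of degree $N-1$. On a subinterval of $[0,1]$ of length $1/K$ containing $x$, uniform smoothness gives $|P|\lesssim\rho_0+K^{-N}\lesssim\rho_0$. Rescale this interval to unit length. Since all norms on the polynomials of degree less than $N$ are equivalent, we obtain $|P'(x)|\lesssim K\rho_0$, which is \eqref{nextDeriv}.

Now expand $g-f$ around $t$ to order $k$. Since $i$ is good and $j\neq0$, we have $\delta=a_0\leq\rho_i/K$. Hence $|c_l|r_i^l\lesssim\rho_i/K$ for $l\neq j$, and $|c_j-a_j|r_i^j\lesssim\rho_i/K$. By \eqref{nextDeriv}, the remainder on $I_i(t)$ is $O(K\rho_0r_i^{k+1})$. This is $O(\rho_i/K)$, because $\rho_0r_i^k\leq\rho_i$ and $r_i\leq K^{-2}$.
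\end{proof}

The second lemma will recover the times of a walk from its endpoint.

\begin{lem}\label{lemSteinig}
Let $1\leq j\leq k$, and let $J_1,\ldots,J_j\subset[0,1]$ be intervals at mutual distance at least $1/L$. Let $\tau_q,\tau_q'\in J_q$ and $\sigma_q\in\{-1,1\}$. If
\[
\Big|\sum_{q=1}^j\sigma_q\big((y-\tau_q)^j-(y-\tau_q')^j\big)\Big|\leq\kappa\qquad\text{for all }y\in[0,1),
\]
then $|\tau_q-\tau_q'|\lesssim L^{j-1}\kappa$ for each $q$.
\end{lem}
\begin{proof}
The displayed polynomial in $y$ has coefficients of size $O(\kappa)$. Thus $\sum_q\sigma_q(\tau_q^l-(\tau_q')^l)=O(\kappa)$ for $1\leq l\leq j$. Consequently, if $P$ has degree less than $j$ and coefficients of size $O(1)$, then
\begin{equation}\label{integrals}
\sum_{q=1}^j\sigma_q\int_{\tau_q'}^{\tau_q}P=O(\kappa).
\end{equation}
Label $J_q$ with the sign of $\sigma_q(\tau_q-\tau_q')$, counting zero as positive. Order the intervals from left to right, and let $Z$ be the set of midpoints of the gaps between consecutive intervals with different labels. Then $\#Z<j$. For one choice of sign, $P(y)=\pm\prod_{z\in Z}(y-z)$ agrees in sign with the label on every $J_q$, and $|P|\geq(2L)^{1-j}$ there. For this $P$, the left side of \eqref{integrals} is at least $(2L)^{1-j}\sum_q|\tau_q-\tau_q'|$.
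\end{proof}

\subsection{Proof of Proposition \ref{propWalks}}
If $I\in\DD_i$ is active at the vertex $f$, let $\Gamma(f,I)$ be the set of endpoints of those walks from $f$ that have even length at most $2+2k(n-i)$ and all their times in $I$. Let $W_i$ be the minimum of $\#\Gamma(f,I)$ over all such pairs, with $f$ on either side of the graph. Passing to an active child shows that $W_i\geq W_{i+1}$. Walks of length two show that $W_n\geq\nu$.

The vertices in $\Gamma(f,[0,1))$ all lie on one side of the graph, so they are distinct elements of $F$. By Lemma \ref{lemTaylor}, they are within $O(\rho_0)$ of $f$ in $C^k$. It therefore suffices to prove
\begin{equation}\label{goalW}
W_0\gtrapprox W_n\prod_ib_i^{j_i}.
\end{equation}
In Steps 1 and 2 we show that if $i$ is good and $b_i\geq3k$, then
\begin{equation}\label{jump}
W_i\gtrsim L^{-k^2-k}\,(b_ib_{i+1}\cdots b_{i+N-1})^{j_i}\,W_{i+N}.
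\end{equation}
This is clear if $j_i=0$, so suppose that $j=j_i\geq1$. Fix a vertex $f$ and an interval $I\in\DD_i$ active at $f$, and put $b=b_{i+1}\cdots b_{i+N-1}$.

\medskip
\noindent\textbf{Step 1: Constructing walks.}
If $j$ is even, let $f_0=f$. If $j$ is odd, fix a vertex $f_0$ joined to $f$ by an edge with time in $I$. We build a family of walks $f_0,f_1,\ldots,f_j$ with times $t_1,\ldots,t_j\in I$, one edge at a time.

Suppose a walk has been built as far as $f_{q-1}$, with times in the children $J_1,\ldots,J_{q-1}$ of $I$. Then $I$ is active at $f_{q-1}$. Since $b_i\geq3k$, we can choose a child $J_q$ of $I$ that is active at $f_{q-1}$ and is neither equal nor adjacent to any of $J_1,\ldots,J_{q-1}$. It contains at least $b$ intervals of $\DD_{i+N}$ that are active at $f_{q-1}$. For each of these, choose one edge at $f_{q-1}$ with time in that interval, and extend the walk along it.

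We obtain a family $\mathcal{W}$ of at least $b^j$ walks. Each member of $\mathcal{W}$ is determined by the intervals $I_{i+N}(t_1),\ldots,I_{i+N}(t_j)$. Say that such a walk \emph{leads to} $g$ if $g\in\Gamma(f_j,I_{i+N}(t_j))$. Every walk in $\mathcal{W}$ leads to at least $W_{i+N}$ vertices. These lie in $\Gamma(f,I)$, since we reached $f_j$ from $f$ in an even number of steps, at most $2k$.

\medskip
\noindent\textbf{Step 2: Few walks lead to the same vertex.}
Suppose a walk in $\mathcal{W}$ leads to $g$. The edges of the continuation from $f_j$ to $g$ have times within $r_i/K$ of $t_j$. By \eqref{model} and the identity $|a_j|r_i^j=\rho_i$, crossing one of them changes the function on $I$ by $\pm a_j(x-t_j)^j+O(\rho_i/K)$. The sign is $+$ from left to right, and $-$ from right to left. The continuation has even length $O(1)$, so the main terms cancel, and $g-f_j=O(\rho_i/K)$ on $I$. Applying \eqref{model} to the edges from $f_0$ to $f_j$ as well, we get
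\begin{equation}\label{endpoint}
g(x)-f_0(x)=a_j\sum_{q=1}^j\sigma_q(x-t_q)^j+O(\rho_i/K),\qquad x\in I.
\end{equation}
Here the signs $\sigma_q$ alternate, and are the same for all walks in $\mathcal{W}$.

There are at most $L^j$ possibilities for $(J_1,\ldots,J_j)$. Suppose that two walks, with times $t_q$ and $t_q'$, share this sequence and both lead to $g$. Subtract the two instances of \eqref{endpoint}, rescale $I$ to $[0,1)$, and divide by $\rho_i$. Lemma \ref{lemSteinig} applies with $\kappa=O(1/K)$, and gives
\[
|t_q-t_q'|\lesssim L^{j-1}r_i/K=L^{j-1}r_{i+N}.
\]
This leaves $O(L^{j-1})$ possibilities for each $I_{i+N}(t_q)$. Thus $O(L^{j^2})$ walks in $\mathcal{W}$ lead to $g$, and so
\[
\#\Gamma(f,I)\gtrsim L^{-j^2}b^jW_{i+N}.
\]
Since $b_i\leq L$, this proves \eqref{jump}.

\medskip
\noindent\textbf{Step 3: Multiplying over scales.}
Start at $i=0$, and move as follows until $i=n$. If $i$ is good and $b_i\geq3k$, apply \eqref{jump} and move to $i+N$. Otherwise, apply $W_i\geq W_{i+1}$ and move to $i+1$.

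Since the exponents $j_i$ are non-increasing, a move of the first kind supplies the factors of \eqref{goalW} with indices $i,\ldots,i+N-1$, at a cost of $O(L^{k^2+k})$. There are at most $n/N=N$ such moves, so together they cost $O(K^{k^2+k})$. A move of the second kind omits the factor $b_i^{j_i}$. This factor is at most $(3k)^k$ if $i$ is good, and at most $L^k$ otherwise. By \eqref{fewBad}, the omitted factors have product $O(K^{k(k^2+k+3)})$. This proves \eqref{goalW}. \qed

\section{From incidences to intersection graphs}\label{secGraph}
In this section we construct the graph to which Proposition \ref{propWalks} will be applied. For $(f,t)\in F\times\TT$, let $\pi(f,t)=\big(t,\ \delta\lfloor f(t)/\delta\rfloor\big)\in(\delta\ZZ)^2$.

\begin{prop}\label{propGraph}
Suppose that $\#F\leq\delta^{-O(1)}$. Let $X\subset F\times\TT$ be non-empty, and suppose that each non-empty fiber of $\pi|_X$ has between $\mu$ and $2\mu$ elements. Then there is an intersection graph $E$, of some type $a$, such that $(f,t),(g,t)\in X$ for all $(f,g,t)\in E$, and
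\begin{equation}\label{graphBd}
\nu\gtrapprox\mu,\qquad\prod_ib_i\gtrapprox\frac{\#X}{\#F}.
\end{equation}
\end{prop}

The proof uses the following lemma twice.

\begin{lem}\label{lemUniform}
Let $\mathcal{P}_1,\ldots,\mathcal{P}_d$ be partitions of a non-empty finite set $S$, and let $\Lambda\geq4d(1+\log_2\#S)^d$. Then there is a set $S'\subset S$ with $\#S'\geq\#S/\Lambda$ such that for each $i$, the non-empty sets $P\cap S'$, $P\in\mathcal{P}_i$, have the same size up to a factor of $\Lambda$.
\end{lem}
\begin{proof}
Let $\lambda=(1+\log_2\#S)^d$. By pigeonholing, there are powers of two $p_1,\ldots,p_d$ and a set $S_1\subset S$ with $\#S_1\geq\#S/\lambda$, such that $p_i\leq\#P<2p_i$ whenever $P\in\mathcal{P}_i$ meets $S_1$. At most $\#S/p_i$ parts of $\mathcal{P}_i$ meet $S_1$.

Starting from $S_1$, repeat the following for as long as possible: if some $P\in\mathcal{P}_i$ contains at least one but fewer than $p_i/(2d\lambda)$ of the remaining elements, delete those elements. No part is used twice, so at most $\#S/(2\lambda)$ elements are deleted. Take $S'$ to be what remains.
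\end{proof}

\begin{proof}[Proof of Proposition \ref{propGraph}]
In both uses of Lemma \ref{lemUniform} we can take the same $\Lambda=(\log1/\delta)^{O(1)}$. Note that $\Lambda^n\lessapprox1$.

\medskip
\noindent\textbf{Step 1: Making the curves branch alike.}
For $0\leq i\leq n$, partition $X$ according to the value of $(f,I_i(t))$. Let $X'\subset X$ be the set provided by Lemma \ref{lemUniform}, and let $F'$ be the set of functions occurring in $X'$. Let $x_i$ be the size of the largest part of $X'$ in the $i$--th partition. Then $x_n=1$, and
\begin{equation}\label{x0}
\frac{\#X}{\Lambda\,\#F}\leq x_0\leq\Lambda\frac{\#X'}{\#F'}.
\end{equation}
Each part of $X'$ at level $i$ contains at most $\Lambda x_i/x_{i+1}$ non-empty parts at level $i+1$.

\medskip
\noindent\textbf{Step 2: Choosing the edges.}
Consider the triples $(f,g,t)$ with $(f,t),(g,t)\in X'$ and $\pi(f,t)=\pi(g,t)$. Since $\#\pi(X)\leq\#X/\mu$, Cauchy--Schwarz shows that there are at least $\mu(\#X')^2/\#X\gtrapprox\mu\,\#X'$ of them. For each triple and each $1\leq l\leq k$, round $(g-f)^{(l)}(t)/l!$ toward zero to an element $a_l$ of
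\[
\{0\}\cup\big\{\pm\delta(1+1/K)^q\colon q=0,1,2,\ldots\big\}.
\]
Then \eqref{type} holds, and there are $O((K\log1/\delta)^k)\lessapprox1$ possible outcomes. Keep the triples with the most popular outcome. Apply Lemma \ref{lemUniform} to them, with the $2(n+1)$ partitions given by the values of $(f,I_i(t))$ and of $(g,I_i(t))$. The result is an intersection graph $E$ with $\#E\gtrapprox\mu\,\#X'$.

\medskip
\noindent\textbf{Step 3: Comparing the two sides.}
Let $e_i$ be the largest number of edges that share a left vertex and have times in one interval of $\DD_i$. By \eqref{x0} and the hypothesis on $\pi|_X$,
\[
e_0\geq\frac{\#E}{\#F'}\gtrapprox\mu x_0,\qquad \mu\lessapprox\frac{\#E}{\#X'}\leq e_n\leq2\mu.
\]
If $I\in\DD_i$ is active at a left vertex, then at least $e_i/\Lambda$ edges at that vertex have times in $I$. Taking $i=n$, and arguing in the same way on the right, gives $\nu\gtrapprox\mu$.

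Let $b_i^-$ and $b_i^+$ be the branching numbers defined using only left vertices and only right vertices, so that $b_i=\min(b_i^-,b_i^+)$. The previous paragraph shows that $b_i^-\geq e_i/(\Lambda e_{i+1})$. Hence
\[
\prod_ib_i^-\geq\Lambda^{-n}\frac{e_0}{e_n}\gtrapprox x_0,
\]
and likewise $\prod_ib_i^+\gtrapprox x_0$. On the other hand, Step 1 gives $\max(b_i^-,b_i^+)\leq\Lambda x_i/x_{i+1}$. Therefore
\[
\prod_ib_i=\prod_i\frac{b_i^-b_i^+}{\max(b_i^-,b_i^+)}\gtrapprox\frac{x_0^2}{\Lambda^nx_0}\gtrapprox\frac{\#X}{\#F}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmCurves}}\label{secCurves}
\noindent\textbf{Step 1: Discretization.}
Let $\eta=1/N$. After an affine change of the variable $t$, and after increasing $\delta$ by a factor $O(1)$, we are in the setting of Section \ref{secNotation}. The bounds \eqref{nonconc} now hold with $O(K)$ in place of $\delta^{-\eta}$. Since $\mathcal{F}$ is bounded, they imply $\#F\leq\delta^{-O(1)}$.

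Choose $A=O(1)$ so that for each $f\in\mathcal F$, the discs of radius $A\delta$ centered at the points $\pi(f,t)$, $t\in\TT$, cover $f^\delta$. For $f\in F$, let $T(f)$ be the set of $t\in\TT$ whose disc meets $Y(f)$. For $I\in\DD_i$, the discs with $t\in I$ have $\delta$-separated centers and lie in a disc of radius $O(r_i)$. Thus \eqref{nonconc} gives
\begin{equation}\label{timesBd}
\#(T(f)\cap I)\lessapprox L^{\alpha(n-i)},\qquad I\in\DD_i.
\end{equation}

Let $X_0=\{(f,t)\colon f\in F,\ t\in T(f)\}$, which we may assume is non-empty. For $z\in(\delta\ZZ)^2$, let $w(z)=\#(X_0\cap\pi^{-1}(z))$. The discs of radius $A\delta$ centered at these points have bounded overlap. Hence, for some power of two $\mu$,
\begin{equation}\label{discrete}
\int\Big(\sum_{f\in F}\chi_{Y(f)}\Big)^{\frac{k+1}{k}}\lesssim\delta^2\sum_zw(z)^{\frac{k+1}{k}}\lessapprox\delta^2\mu^{1/k}\,\#X,
\end{equation}
where $X$ is the set of $(f,t)\in X_0$ with $\mu\leq w(\pi(f,t))<2\mu$. Let $E$ be the graph that Proposition \ref{propGraph} associates to $X$.

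\medskip
\noindent\textbf{Step 2: Using the two non-concentration conditions.}
Combine Proposition \ref{propWalks} with $\nu\gtrapprox\mu$ and the first condition in \eqref{nonconc}. Using $\delta\leq\rho_0\lesssim1$ and then \eqref{rhoBd}, we obtain
\begin{equation}\label{half1}
\mu\prod_ib_i^{j_i}\lessapprox(\rho_0/\delta)^\beta\lesssim\delta^{-\theta}(\rho_0/\delta)^\alpha\lesssim\delta^{-\theta}\prod_iL^{\alpha j_i}.
\end{equation}

Next, an interval of $\DD_{i_0}$ that is active at $f$ contains at least $\prod_{i_0\leq i<n}b_i$ points of $T(f)$. By \eqref{timesBd}, this product is $\lessapprox\prod_{i_0\leq i<n}L^\alpha$. For each $l=1,\ldots,k$, the indices $i$ with $j_i<l$ form a range of the form $i_0\leq i<n$. Each $i$ belongs to exactly $k-j_i$ of these ranges. Multiplying the $k$ resulting inequalities gives
\begin{equation}\label{half2}
\prod_ib_i^{k-j_i}\lessapprox\prod_iL^{\alpha(k-j_i)}.
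\end{equation}
Now multiply \eqref{half1} by \eqref{half2}, and use \eqref{graphBd}:
\[
\mu\Big(\frac{\#X}{\#F}\Big)^k\lessapprox\mu\prod_ib_i^k\lessapprox\delta^{-\theta}L^{\alpha kn}=\delta^{-\theta-\alpha k}.
\]
Inserting this into \eqref{discrete}, and recalling that $K=\delta^{-1/N}$, we find
\[
\int\Big(\sum_{f\in F}\chi_{Y(f)}\Big)^{\frac{k+1}{k}}\lesssim\delta^{-C/N}\delta^{2-\alpha-\theta/k}\,\#F,
\]
where $C$ depends only on $k$. Choose $N\geq2C/\eps$, and then choose $\delta_0$ small enough to absorb the implicit constant. This proves \eqref{curvesBd}. \qed

\begin{rem}
Derivatives of order greater than $k$ entered only through \eqref{nextDeriv}. Uniform smoothness can therefore be replaced by the assumption that $\mathcal{F}$ is bounded in $C^{k+1}$ and satisfies $\Vert f-g\Vert_{C^{k+1}}\lesssim\Vert f-g\Vert_{C^k}$ for all $f,g\in\mathcal{F}$. For $k=2$, this is still more regularity than \cite{PYZ} requires.
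\end{rem}

\section{From Theorem \ref{thmCurves} to Theorem \ref{thmMax}}\label{secMax}
In this section, implicit constants may depend on $\eps$ and on the data in Definition \ref{defMax}. We may assume that $\phi\geq0$. Since $\eps$ is arbitrary, it suffices to prove \eqref{maxBd} with $O(\delta^{-2\eps})$ in place of $\delta^{-\eps}$.

\medskip
\noindent\textbf{Step 1: Localizing and slicing.}
Fix $(u_0,t_0)\in\mathcal{C}_0\times I_0$. By transversality, $D\Phi(u_0)$ is injective on the $(m-s-1)$-dimensional space $\ker D\mathcal{J}_{t_0}(u_0)$. We can discard one of the $m-s$ coordinates of $\Phi$ and keep this injectivity. Reorder the coordinates so that $\Phi=(\Phi_1,\Phi')$, where $\Phi_1$ is the discarded one. (If $m=s+1$, then $\Phi'$ is absent.) The map $G_t=(\mathcal{J}_t,\Phi')\colon\mathcal{C}\to\RR^m$ then has invertible derivative at $u_0$ when $t=t_0$.

Choose a closed coordinate ball $U$ around $u_0$, and a compact interval $I'$ that is a neighborhood of $t_0$ relative to $I$. If these are small, then $DG_t(u)$ is close to $DG_{t_0}(u_0)$ throughout $U\times I'$. Integrating along segments gives $|u-u'|\lesssim|G_t(u)-G_t(u')|$ there. Thus for $u,u'\in U$ with $\Phi'(u)=\Phi'(u')$,
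\begin{equation}\label{slice}
\Vert h(u;\cdot)-h(u';\cdot)\Vert_{C^s(I')}+|\Phi_1(u)-\Phi_1(u')|\lesssim|u-u'|\lesssim\inf_{t\in I'}|\mathcal{J}_t(u)-\mathcal{J}_t(u')|.
\end{equation}
In particular, for each $v'\in\RR^{m-s-1}$ the family
\[
\mathcal{F}_{v'}=\{h(u;\cdot)|_{I'}\colon u\in U,\ \Phi'(u)=v'\}
\]
is uniformly smooth and forbids $s$--th order tangency, with constants independent of $v'$.

Finitely many of the sets $U\times I'$ cover $\mathcal{C}_0\times I_0$, and $M_\delta\phi$ is at most the sum of the corresponding maximal functions. We may therefore assume that $\mathcal{C}_0=U$ and $I_0=I'$.

\medskip
\noindent\textbf{Step 2: The exponent $p=s+1$.}
Normalize $\Vert\phi\Vert_p=1$. Fix $v'$ and $\lambda>0$, and let
\[
\Omega=\{v_1\in\RR\colon M_\delta\phi(v_1,v')>\lambda\}.
\]
For each $v_1$ in a maximal $\delta$-separated subset of $\Omega$, choose $u\in U$ with $\Phi(u)=(v_1,v')$ and $\int_{\gamma_u^\delta}\phi>\lambda\delta$. Let $F\subset\mathcal{F}_{v'}$ be the resulting set of functions. By \eqref{slice}, the distance between two of the points $v_1$ is $\lesssim$ the $C^s$ distance between their functions. Hence these functions are distinct, $|\Omega|\leq2\delta\,\#F$, and a ball of radius $r\geq\delta$ contains $O(r/\delta)$ elements of $F$.

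Apply H\"older's inequality, followed by Theorem \ref{thmCurves} with $k=s$, $\alpha=\beta=1$, and $Y(f)=f^\delta$. For $\delta$ below a threshold independent of $\phi$, $v'$, and $\lambda$, we get
\[
\lambda\delta\,\#F\leq\int\phi\sum_{f\in F}\chi_{f^\delta}\leq\delta^{-\eps}(\delta\,\#F)^{1-1/p}.
\]
Thus $|\Omega|\leq2\delta^{-p\eps}\lambda^{-p}$. The function $M_\delta\phi$ is supported in a fixed bounded set. Since $|\gamma_u^\delta|\lesssim\delta$, H\"older's inequality bounds it by $O(\delta^{-1/p})$. Integrating over $1\leq\lambda\lesssim\delta^{-1/p}$ gives
\[
\int M_\delta\phi(v_1,v')^p\,dv_1\lesssim1+\delta^{-p\eps}\log(1/\delta).
\]
Integrating in $v'$, we conclude that $\Vert M_\delta\phi\Vert_{s+1}\lesssim\delta^{-2\eps}\Vert\phi\Vert_{s+1}$.

\medskip
\noindent\textbf{Step 3: Larger exponents.}
The case $p=\infty$ is immediate. If $p=q(s+1)$ with $1<q<\infty$, then H\"older's inequality gives $M_\delta\phi\lesssim(M_\delta(\phi^q))^{1/q}$, uniformly in $q$. Applying Step 2 to $\phi^q$ completes the proof. \qed

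\end{document}
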